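\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CM}{\overline{\mathcal M}}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathfrak P}
\newcommand{\IR}{\mathbb R}
\newcommand{\Ih}{\mathbf h}
\newcommand{\Ix}{\mathbf x}
\newcommand{\sI}{\mathsf I}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sL}{\mathsf L}
\newcommand{\sT}{\mathsf T}
\newcommand{\sG}{\mathsf G}
\newcommand{\sS}{\mathsf S}
\newcommand{\sH}{\mathsf H}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\hor}{\operatorname{hor}}
\newcommand{\del}{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Topological recursion in rational SFT]{Topological recursion relations in\\ non-equivariant rational symplectic field theory}
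\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fabert and Rossi obtained topological recursion relations for holomorphic cylinders. They expected that a non-equivariant version of rational symplectic field theory (SFT) would determine all gravitational descendants from primary invariants. Under an explicit regularity assumption on the moduli spaces, we construct such a theory and prove a topological recursion relation for genus zero curves with any number of positive and negative punctures. It holds for every stable Hamiltonian manifold, with or without holomorphic planes, and for every coherent choice of descendants, up to an explicit chain homotopy. For contact manifolds we give a closed formula for the whole descendant Hamiltonian, up to canonical transformation, in terms of primary non-equivariant correlators.
\end{abstract}

\maketitle
\tableofcontents

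\section{Introduction}

Symplectic field theory \cite{EGH} collects the punctured holomorphic spheres in the cylinder over a stable Hamiltonian manifold $V$ into a Hamiltonian $\Ih$. Gravitational descendants \cite{E,F} enrich it by an infinite family of commuting Hamiltonians. In Gromov--Witten theory the descendants of genus zero are governed by the topological recursion relations \cite{W}, which reduce them to primary invariants, and one would like the same to be true in SFT.

Fabert and Rossi \cite{FR1} treated the case of cylinders. Assuming that there are no holomorphic planes, they gave three relations in the non-equivariant cylindrical contact homology of Bourgeois and Oancea \cite{BO}. Each relation requires its own special choice of coherent sections, and two of them are averaged over the marked points. In \cite{FR2} they allowed more punctures for mapping tori and in local SFT, where the target has a circle coordinate. There the reconstruction needs the first descendant Hamiltonian as an additional input. Both papers express the expectation that primary invariants suffice in a non-equivariant version of rational SFT, which they leave undefined. Rossi \cite{R} later found a recursion for the descendant vector fields of contact homology and sketched an extension to rational SFT.

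We define a non-equivariant rational SFT and prove topological recursion in it. Its complex $B$ is generated by the forms on $V$ and two copies of the non-equivariant orbit complex, with coefficients in the Poisson algebra of rational SFT. Our main result, Theorem~\ref{main}, reads
\[
Y(\psi a,b,c)=Y(\sT a,b,c)+\text{an explicit coboundary}.
\]
Here $Y$ extends the third derivative of $\Ih$, and $\sT a\in B$ is a two-point function. Each of $a,b,c$ may be a marked point or a puncture. The number of further punctures is arbitrary, planes are allowed, there is no averaging, and no special choice of descendants is made. We then solve the recursion in Theorem~\ref{recon}. For contact manifolds this confirms the expectation of \cite{FR1,FR2}. For general $V$ the only further input comes from closed spheres with at most two marked points.

Like the results of \cite{FR1,FR2,R}, ours are conditional on the regularity of the moduli spaces. We state what we need as Assumption (R), and we do not prove it. It includes a splitting property at nodes; that some such device is needed on the chain level is pointed out in \cite{FR2}. For cylinders we obtain versions of the three relations of \cite{FR1}, valid simultaneously and with homotopy terms. We do not reprove the assertion of \cite{FR1} that special choices remove these terms, and we show that their third relation needs an additional summand.

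The proofs use the compactification of Kimura, Stasheff and Voronov \cite{KSV} and the angle forms that Giansiracusa and Salvatore \cite{GS} introduced on it. Collars and fibre integration are used as in \cite{FOOO}, and the closed formula is an instance of simplicial Chern--Weil theory \cite{D}.

Section two fixes the setting and defines descendants. Section three introduces the non-equivariant theory, and section four contains the main theorem and its proof. In section five we reconstruct the descendants, return to cylinders and work out an example.

\section{Symplectic field theory with gravitational descendants}

\subsection{Moduli spaces}
Let $V$ be a closed manifold of dimension $2m-1$ with a stable Hamiltonian structure $(\omega,\lambda)$ whose closed Reeb orbits are nondegenerate. Fix a compatible cylindrical almost complex structure on $\IR\times V$. All coefficients are real.

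Punctures and marked points are called \emph{special points}. For a finite set $S$ let $\CM_S$ be the disjoint union of all moduli spaces of connected stable curves of genus zero, modulo translation, whose special points are labelled by $S$. The union runs over all homology classes and all ways of declaring each label to be a marked point, or a positive or negative puncture at some orbit.

We compactify by trees of such curves \cite{BEHWZ}, each taken modulo its own translation as in \cite{P}. An edge of the tree is a Reeb orbit or a node. We take the real oriented blow-up along the nodal strata. Every edge is then decorated by a ray in the tensor product of its two tangent lines, and both kinds of edges appear in codimension one.

Let $P_i\to\CM_S$ be the circle bundle of tangent rays at the special point $i$, and let $P_S$ be the fibre product of all $P_i$. A \emph{connection} on $P_i$ is an invariant one-form with integral one over the fibres. Its differential represents the first Chern class of the cotangent line at $i$. Put
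\[
\CC=V\sqcup\bigsqcup_\gamma\,(S^+_\gamma\sqcup S^-_\gamma),
\]
where $S^\pm_\gamma$ are copies of the simple orbit underlying $\gamma$. Evaluation at a marked point, or along a ray at a puncture, defines $\ev_i\colon P_i\to\CC$. We let $S^1=\IR/\mathbb Z$ act on $\CC$ so that these maps are equivariant. The action is trivial on $V$, and on $S^\pm_\gamma$ its speed is the multiplicity $\kappa_\gamma$. The involution of $\CC$ that fixes $V$ and exchanges $S^+_\gamma$ with $S^-_\gamma$ reverses the action. We write $\overline\ev_i$ for $\ev_i$ followed by this involution.

Let $\mathfrak o$ be the $\mathbb Z/2$-graded line bundle on $\CC$ given by the orientation lines of the orbits \cite{BM}. It is trivial and even on $V$. On $S^\pm_\gamma$ it has the parity of $q_\gamma$, and it has no nonzero invariant section if $\gamma$ is bad. The invariant forms with values in $\mathfrak o$ therefore make up the space
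\[
B_0=\Omega^*(V)\oplus\bigoplus_{\gamma\text{ good}}\langle\gamma^+,\ \phi\gamma^+,\ \gamma^-,\ \phi\gamma^-\rangle .
\]
Here $\gamma^\pm$ are flat sections, and $\phi$ is the invariant one-form on $\CC\setminus V$ which equals one on the generator of the action.

Given a circle action with generator $Z$ and a connection $\alpha$, put
\[
\hor_\alpha\xi=\xi-\alpha\wedge\iota_Z\xi .
\]
This is an algebra homomorphism from invariant forms to basic forms. It commutes with $d$ if $\alpha$ is flat, that is, closed. For $b\in B_0$ and a connection $\alpha$ on $P_i$ we write $b_i^\alpha=\hor_\alpha(\ev_i^*b)$.

\subsection{Regularity}
For $S=I\sqcup J$ and two further labels $e,e'$ consider the \emph{face}
\begin{equation}\label{face}
\CM_{I|J}=\{(v_e,v_{e'})\in P_e\times P_{e'}:\ \overline\ev_e(v_e)=\ev_{e'}(v_{e'})\}/S^1 .
\end{equation}
Here $P_e$ lies over $\CM_{I\sqcup e}$ and $P_{e'}$ over $\CM_{J\sqcup e'}$. The circle rotates $v_{e'}$ forwards and $v_e$ backwards, and the decoration of the edge is $v_e\otimes v_{e'}$.

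\medskip\noindent\textbf{Assumption (R).} The moduli spaces have been regularized, compatibly with relabelling, so that the following hold.
\begin{itemize}
\item[(R1)] For fixed asymptotics and homology class, $\CM_S$ is a compact orbifold with corners, and only finitely many trees occur. The domains, the evaluation maps, and the gluing parameters together with their phases are smooth.
\item[(R2)] The boundary is the disjoint union of the faces \eqref{face} over unordered splittings. The corners correspond to trees in the same way.
\item[(R3)] Each $\ev_i$ is a submersion on every stratum.
\item[(R4)] The spaces are coherently oriented, with coefficients in $\bigotimes_i\ev_i^*\mathfrak o$. That is, the boundary orientation of $\CM_{I|J}$ is induced by that of $\CM_{J\sqcup e'}$ and by an orientation of the fibres of $\overline\ev_e$ which does not depend on $J$.
\end{itemize}

We assume (R) from now on. We use only Stokes' theorem and the rules of fibre integration. The word orbifold may therefore be read in the virtual sense, for instance as a Kuranishi space with a continuous family of perturbations \cite{FOOO}, where (R3) is a condition on the perturbations. Related constructions are carried out in \cite{P,I,HH}, but we know of no reference for (R) in exactly this form.

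Write $\sI$ for integration along the fibres of $\overline\ev$ at a distinguished special point, called the \emph{output}. It takes invariant forms to $B_0$. By the dimension formula, $\int_{\CM_S}$ and $\sI$ are odd operations. All signs follow the Koszul rule.

The projection $\CM_{I|J}\to\CM_{J\sqcup e'}$ is the quotient by $S^1$ of a pull-back of $\overline\ev_e$, and $\hor$ commutes with equivariant fibre integration. So for an invariant form $\xi'$ on $P_e$, a connection $\alpha$ on $P_{e'}$ and a form $\xi''$ on $\CM_{J\sqcup e'}$ we have
\begin{equation}\label{product}
\int_{\CM_{I|J}}\hor_\alpha(\xi')\,\xi''=\int_{\CM_{J\sqcup e'}}(\sI\xi')^\alpha_{e'}\,\xi''.
\end{equation}
If $\xi'$ is basic, so is $\sI\xi'$. In that case its component on $V$ vanishes, because the fibres over $V$ contain the circle orbits.

Now let $\sJ$ denote either $\int$, or $\sI$ with output $0$. Suppose that $\xi$ restricts to each face in the form $\hor_\alpha(\xi')\xi''$, with $0\in J$ in the second case. Then
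\begin{equation}\label{stokes}
d\,\sJ\xi+\sJ\,d\xi=\sum_{\text{faces}}\sJ\bigl((\sI\xi')^\alpha_{e'}\,\xi''\bigr).
\end{equation}
This is Stokes' theorem combined with \eqref{product}. To check the sign for $\sJ=\sI$, note that on a face $F$ formula \eqref{product} gives, with $\hor$ suppressed,
\[
\int_{\del F}\xi\,\zeta=\int(d\,\sI\xi+\sI\,d\xi)\,\zeta-\int d\bigl((\sI\xi)\,\zeta\bigr).
\]
The first term comes from the corners where the curve carrying $\xi$ breaks, and the second from those where the other curve breaks. A corner is of the first kind for one of its two faces and of the second kind for the other. It inherits opposite orientations from them, which gives \eqref{stokes}.

\subsection{Gravitational descendants}
It is convenient to attach collars. Let $\CM_S^+$ be the space of curves in $\CM_S$ together with a length $\ell_e\in[0,1]$ for each edge. It is the union of the cells
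\[
\Delta_k\times\del^k\CM_S,\qquad \Delta_k=\{1\ge\ell_1\ge\dots\ge\ell_k\ge0\},
\]
where $\del^k$ is the $k$-fold iterated boundary and $\ell_j$ belongs to the edge created in the $j$-th step. The cell is oriented by $d\ell_1\cdots d\ell_k$ followed by the iterated boundary orientation.

The boundary of $\CM_S^+$ is the locus where some length equals one. It consists of the faces \eqref{face} of the collared spaces. Formulas \eqref{product} and \eqref{stokes} hold for forms which are smooth on the cells and agree on common walls. Forms pulled back from $\CM_S$ keep their integrals. Unless another domain is indicated, we integrate over the collared spaces.

A \emph{coherent connection} is a collection of connections $A_i$ on all $P_i\to\CM_S^+$, invariant under relabelling, such that on every face $A_i$ is pulled back from the factor containing $i$. We put $\psi_i=dA_i$. This is the Chern--Weil counterpart of the coherent sections of \cite{F}, and we take it as our definition of descendants.

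Any collection of connections $A_i'$ over the spaces $\CM_S$, invariant under relabelling, yields the coherent connection
\begin{equation}\label{collar}
A_i=\int_0^1A_i'[s]\,ds .
\end{equation}
Here $A_i'[s]$ is obtained by cutting all edges of length greater than $s$ and pulling back $A'_i$ from the moduli space of the piece containing $i$. Indeed, for $0\le s<1$ an edge of length zero is never cut and an edge of length one is always cut.

Choose closed forms $\theta_\mu$ representing a basis of $H^*(V)$. Let $\PP$ be the Poisson algebra of rational SFT in the variables $p_\gamma,q_\gamma,t^{\mu,k}$, with Novikov coefficients. Consider the even element
\[
\Ix=\sum_{\mu,k}t^{\mu,k}\psi^k\theta_\mu+\sum_{\gamma\text{ good}}(p_\gamma\gamma^++q_\gamma\gamma^-).
\]
Inserted at a special point $i$, it gives a closed basic form, with $\psi$ read as $\psi_i$. A factor $\exp\Ix$ in an integrand means the following. We sum over $n\ge0$ further special points, insert $\Ix$ at each of them, divide by $n!$, and weight each curve by its Novikov monomial. This factor is multiplicative on faces. By (R1), each coefficient of each identity below is a finite sum.

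The descendant Hamiltonian and its Hamiltonian vector field are
\[
\Ih=\int\exp\Ix,\qquad X=\sI(\exp\Ix).
\]
The vector $X$ is a combination of the $\gamma^\pm$ with coefficients $\pm\kappa_\gamma\,\del\Ih/\del q_\gamma$ and $\pm\kappa_\gamma\,\del\Ih/\del p_\gamma$. Let $Q$ be the odd derivation of $\PP$ with $Q\Ix=X$. It is the SFT differential $\{\Ih,\cdot\}$, up to an overall sign that depends on orientation conventions.

\begin{lemma}\label{gauge}
The Hamiltonians of two coherent connections $A$, $\tilde A$ are joined by a family with $\del_r\Ih_r=-Q_r\mathbf k_r$. Hence they differ by a canonical transformation, the Hamiltonian flow of $\pm\mathbf k_r$.
\end{lemma}

\begin{proof}
Use the coherent connections $(1-r)A+r\tilde A$, with curvature $\psi_r$. Then $\del_r\Ix=d\mathbf y$ for the odd basic insertion $\mathbf y=\sum k(\tilde A-A)\psi_r^{k-1}t^{\mu,k}\theta_\mu$. Put $\mathbf k_r=\int\mathbf y\exp\Ix$. By \eqref{stokes},
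\[
\del_r\Ih_r=\int d(\mathbf y\exp\Ix)=\int X\,\mathbf y\exp\Ix=-Q_r\mathbf k_r .\qedhere
\]
\end{proof}

\section{Non-equivariant rational symplectic field theory}

\subsection{Angle forms}
For tangent vectors $v_i,v_j$ at distinct points of $\mathbb{CP}^1$, the number
\[
K(v_i,v_j)=\frac{v_iv_j}{(z_i-z_j)^2}
\]
does not depend on the affine coordinate. Following \cite{GS} we put $\beta_{ij}=\frac1{2\pi}d\arg K(v_i,v_j)$. This is a closed invariant one-form on $P_S$. It equals one on the rotations at $i$ and at $j$, and zero on the others.

\begin{lemma}\label{angle}
The form $\beta_{ij}$ extends smoothly to the boundary. On $\CM_{I|J}$ it is pulled back from a factor if $i$ and $j$ lie on the same side. If $i\in I$ and $j\in J$, then
\[
\beta_{ij}=\beta_{ie}+\beta_{e'j}.
\]
\end{lemma}

\begin{proof}
Glue by $ww'=\tau$, where $w,w'$ are affine coordinates centred at $e,e'$. The decoration is the ray of $\tau\,\del_w\otimes\del_{w'}$. If $i$ and $j$ lie on the same side, then $K$ can be computed there. Otherwise the substitution $w_j=\tau/w_j'$ gives
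\[
K(v_i,v_j)=-\tau\,K(v_i,\del_w)\,K(\del_{w'},v_j)\,\bigl(1-\tau/(w_iw'_j)\bigr)^{-2}.
\]
The last factor is smooth and equals one at $\tau=0$. The claim follows by induction on the number of edges separating $i$ from $j$.
\end{proof}

The \emph{weight at $i$} of a linear combination $\xi$ of angle forms is its value $n_i$ on the rotation at $i$. Suppose that a face separates $i\in I$ from all other indices occurring in $\xi$. By Lemma~\ref{angle},
\begin{equation}\label{weight}
\xi|_{\CM_{I|J}}=n_i\,\beta_{ie}+(\xi\text{ with $i$ replaced by $e'$}).
\end{equation}
The basic example is
\[
\alpha_{i;jk}=\tfrac12(\beta_{ij}+\beta_{ik}-\beta_{jk}),
\]
which has weight one at $i$ and weight zero elsewhere. It is thus a flat connection on $P_i$.

\begin{definition}
The \emph{primary non-equivariant correlators} are the integrals
\[
\int_{P_S}\beta_{i_1j_1}\cdots\beta_{i_rj_r}\prod_{i\in S}\ev_i^*b_i,\qquad b_i\in B_0 .
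\]
If factors $A_i$ and $\psi_i$ are also allowed in the integrand, we speak of \emph{descendant correlators}.
\end{definition}

The primary correlators involve no choice of connections or sections. They are chain level data, since the $b_i$ need not be closed. The coefficients of $\Ih$ are descendant correlators containing the factor $\prod_iA_i$.

\subsection{The non-equivariant complex}
Let $\rho$ be an odd variable with $d\rho=\psi$. Define the $\PP$-modules
\[
B=B_0\,\hat\otimes\,\PP\quad\subset\quad\EE=\bigl(B_0[\psi]\otimes\Lambda[\rho]\bigr)\,\hat\otimes\,\PP .
\]
Given a flat \emph{reference connection} $\alpha$ at the point $i$, we insert elements of $\EE$ there by the rule
\[
a=\rho^\epsilon\psi^kb\ \longmapsto\ a_i^\alpha=(A_i-\alpha)^\epsilon\,\psi_i^k\,b_i^\alpha .
\]
This rule commutes with $d$. For $a=\psi^k\theta_\mu$ and $a=\gamma^\pm$ it gives the usual insertion, whatever $\alpha$ is.

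On curves with an output $0$ we use the reference connection $\beta_{10}$ at the point $1$. This amounts to aligning the ray at $1$ with the ray at $0$. Define
\[
\sL a=\sI\bigl(a_1^{\beta_{10}}\exp\Ix\bigr)\in B,\qquad D=Q+d-\sL .
\]
Then $D$ preserves $B$, and we call $(B,D)$ the \emph{non-equivariant complex}. The \emph{three-point function} is the odd, graded symmetric form
\[
Y(a,b,c)=\int a_1^{\alpha_{1;23}}\,b_2^{\alpha_{2;13}}\,c_3^{\alpha_{3;12}}\exp\Ix .
\]
On the insertions $\psi^k\theta_\mu$ and $\gamma^\pm$ it is the third derivative of $\Ih$. If all $t^{\mu,k}$ with $k>0$ are set to zero, the restrictions of $D$ and $Y$ to $B$ involve only primary correlators.

From now on we multiply odd arguments by auxiliary odd constants, so that $a,b,c,\dots$ are even. The coboundary of a multilinear form $W$ on $\EE$ is then
\[
(\delta W)(a^1,\dots,a^n)=Q\bigl(W(a^1,\dots,a^n)\bigr)-(-1)^{|W|}\sum_iW(a^1,\dots,Da^i,\dots,a^n).
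\]

\section{Topological recursion in non-equivariant rational SFT}

\subsection{The relation}

\begin{theorem}\label{main}
Assume \textup{(R)}. For every coherent connection the following hold.
\begin{itemize}
\item[(i)] $Q^2=0$, $D^2=0$ and $\delta Y=0$.
\item[(ii)] For $a\in B_0[\psi]$ with $da=0$, put $\sT a=\sL(\rho a)\in B$ and $W_a=Y(\rho a,\cdot,\cdot)$. Then for all $b,c\in\EE$ we have the \emph{topological recursion relation}
\begin{equation}\label{TRR}
Y(\psi a,b,c)=Y(\sT a,b,c)-(\delta W_a)(b,c).
\end{equation}
\item[(iii)] There is a chain retraction $\pi\colon\EE\to B$, homotopic to the identity and with $\pi(\psi a)=\sT a$, such that $Y-Y\circ\pi^{\otimes3}$ is a coboundary.
\item[(iv)] If $a=\psi^k\theta_\mu$, then $\sT a=\sG a-\phi\,\sL a+\sS a$, where
\[
\sG a=-\sI(A_0\,a_1\exp\Ix)\big|_V,\qquad
\sS a=\sI\bigl((A_1-\beta_{10}+\ev_0^*\phi)\,a_1\exp\Ix\bigr)\big|_{\CC\setminus V}.
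\]
\end{itemize}
\end{theorem}

The three terms in (iv) have the following meaning.
\begin{itemize}
\item The form $\sG a$ is the push-forward of $a_1\exp\Ix$ under evaluation at one more marked point. It is the chain level version of $\sum\frac{\del^2\Ih}{\del t^{\mu,k}\del t^{\nu,0}}\eta^{\nu\nu'}\theta_{\nu'}$, with $\eta$ the Poincar\'e pairing, and gives the term familiar from Gromov--Witten theory.
\item The vector $\sL a$ is the Hamiltonian vector field of $\del\Ih/\del t^{\mu,k}$. In $\phi\,\sL a$ it is inserted at a puncture whose asymptotic marker is constrained by the two reference points.
\item In $\sS a$ the marker is constrained on the other side of the connecting orbit, by the connection at the descendant point.
\end{itemize}

\subsection{Proof of the Main Theorem}
We first evaluate \eqref{stokes} for integrands of a general shape. Call the points $1,\dots,n$ \emph{slots}. Let $\sJ=\int$ with $n\ge3$, or $\sJ=\sI$ with $n\le1$. We consider linear combinations of angle forms whose indices are slots or the output. Let $\alpha_i$ be such a combination with weight one at the slot $i$ and weight zero at the other slots. Let $\zeta$ be either $1$ or such a combination with weight zero at all slots. Put
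\[
\Xi=\zeta\,(a^1)_1^{\alpha_1}\cdots(a^n)_n^{\alpha_n}\exp\Ix,\qquad\Phi(a^1,\dots,a^n)=\sJ\,\Xi .
\]

\begin{lemma}\label{slots}
The expression
\[
(Q+d)\bigl(\Phi(a^1,\dots,a^n)\bigr)+(-1)^{|\zeta|}\sum_i\Phi(a^1,\dots,Da^i,\dots,a^n)
\]
is the integral of $\Xi$ over the faces with at least two slots on each side. In particular it vanishes if $n\le3$.
\end{lemma}

\begin{proof}
Since $Q$ anticommutes with $\sJ$, the sum $(Q+d)\sJ\Xi+\sJ(Q+d)\Xi$ equals the boundary term in \eqref{stokes}. The forms $\zeta$, $\alpha_i$ and $\Ix$ are closed, and $Q\Ix=X$. Therefore
\[
\sJ(Q+d)\Xi=(-1)^{|\zeta|}\sum_i\Phi(\dots,(Q+d)a^i,\dots)+\sJ(X\,\Xi),
\]
where $X$ is inserted at one more special point. Every face other than those in the statement has a unique side $I$ which contains at most one slot and does not contain the output.

Suppose that $I$ contains no slot. Then $\zeta$ and all slot insertions are pulled back from the other side, by Lemma~\ref{angle} and coherence. So $\xi'=\exp\Ix$, and these faces contribute $\sJ(X\,\Xi)$. This cancels the same term above.

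Suppose that $I$ contains the slot $i$. By \eqref{weight}, the forms $\zeta$ and $\alpha_j$ for $j\ne i$ become the same expressions with $e'$ in place of $i$. Moreover $\alpha_i$ becomes $\beta_{ie}+\alpha$, where $\alpha$ is $\alpha_i$ with $e'$ in place of $i$.

The circle in \eqref{face} rotates $v_e$ backwards, so $\hor_\alpha\beta_{ie}=\beta_{ie}+\alpha$. The homomorphism $\hor_\alpha$ fixes $A_i$, $\psi_i$ and all forms pulled back by $\ev_i$. Hence on the face
\[
(a^i)_i^{\alpha_i}=\hor_\alpha\bigl((a^i)_i^{\beta_{ie}}\bigr).
\]
Thus $\xi'=(a^i)_i^{\beta_{ie}}\exp\Ix$, and the fibre integrals $\sI\xi'$ add up to $\sL a^i$. This element is inserted at $e'$ with the reference connection $\alpha$, so these faces contribute $(-1)^{|\zeta|}\Phi(\dots,\sL a^i,\dots)$. Moving this term to the left turns $Q+d$ into $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Apply Lemma~\ref{slots} with $\zeta=1$. For $\sJ=\sI$ and $n=0$ it gives $QX=0$, which is $Q^2=0$. For $\sJ=\sI$, $n=1$ and $\alpha_1=\beta_{10}$ it gives $(Q+d)\sL+\sL D=0$. Therefore
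\[
D^2=(Q+d)^2-(Q+d)\sL-\sL D=0 .
\]
For $\sJ=\int$ and $n=3$ it gives $\delta Y=0$.

(ii) We have $(Q+d)a=0$, so
\begin{equation}\label{key}
D(\rho a)=\psi a-\sT a .
\end{equation}
Since $\rho a$ is odd, the equation $\delta Y=0$ on the triple $(\rho a,b,c)$ reads
\[
Q\bigl(Y(\rho a,b,c)\bigr)+Y(D(\rho a),b,c)-Y(\rho a,Db,c)-Y(\rho a,b,Dc)=0 .
\]
Substituting \eqref{key} gives \eqref{TRR}.

(iii) Let $\mathrm{pr}\colon\EE\to B$ set $\psi$ and $\rho$ to zero. Let $\sH$ be the odd $\PP$-linear operator with $\sH(\psi^{k+1}b)=\rho\psi^kb$ for $b\in B_0$, which vanishes on $B$ and on the multiples of $\rho$. Then $[Q+d,\sH]=1-\mathrm{pr}$. Also $\sH\sL=0$, because $\sL$ takes values in $B$. Hence
\[
[D,\sH]=1-\pi,\qquad \pi=\mathrm{pr}+\sL\sH .
\]
So $\pi$ is a chain map to $B$, it is the identity on $B$, and $\pi(\psi a)=\sT a$. The operator
\[
\sH_3=\sH\otimes1\otimes1+\pi\otimes\sH\otimes1+\pi\otimes\pi\otimes\sH
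\]
satisfies $[D,\sH_3]=1-\pi^{\otimes3}$. Together with $\delta Y=0$ this gives $Y-Y\circ\pi^{\otimes3}=-\delta(Y\circ\sH_3)$.

(iv) By definition, $\sT a=\sI((A_1-\beta_{10})\,a_1\exp\Ix)$. The form $A_1-\beta_{10}+A_0$ is basic, so it contributes nothing over $V$. This leaves $\sG a$. Over the orbits we write
\[
A_1-\beta_{10}=(A_1-\beta_{10}+\ev_0^*\phi)+\overline\ev_0^{\,*}\phi .
\]
The first summand gives $\sS a$. The second gives $-\phi\,\sL a$, because $\sI$ is odd.
\end{proof}

\begin{remark}
Applying $D$ to \eqref{key} gives, for $a=\psi^k\theta_\mu$,
\[
\sL(\psi a)=D(\phi\,\sL a)-D\sG a-D\sS a .
\]
Up to a nodal term and an exact term, each descendant vector field thus arises from the previous one through the non-equivariant differential. This is a recursion of the kind found by Rossi \cite{R}.
\end{remark}

\section{Applications}

\subsection{Reconstruction of descendants from primaries}
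Call a moduli space \emph{exceptional} if it has no punctures and at most two marked points. By stability its curves are not constant, so they have positive $\omega$-energy. If $\omega$ vanishes on $\pi_2(V)$, as it does for every contact manifold, there are therefore no exceptional spaces.

On all other spaces we define flat connections $A_i^\flat$ as follows.
\begin{itemize}
\item If $|S|\ge3$, take the average of $\alpha_{i;jk}$ over all pairs $\{j,k\}\subset S\setminus\{i\}$.
\item If $|S|\le2$ and $i$ is a puncture, take $\ev_i^*\phi$.
\item If $S=\{i,j\}$, where $i$ is a marked point and $j$ a puncture, take $\beta_{ij}-\ev_j^*\phi$.
\end{itemize}
On the exceptional spaces let $A^\flat_i$ be any connections invariant under relabelling. Let $A$ be the coherent connection obtained from $A^\flat$ by \eqref{collar}.

On $\del^k\CM_S$ let $A_i^{(j)}$ be the connection $A_i^\flat$ of the piece that contains $i$ after the first $j$ edges have been cut. Put $\nu_i^j=A_i^{(j)}-A_i^{(j-1)}$.

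\begin{theorem}\label{recon}
Assume \textup{(R)}. The descendant Hamiltonian of any coherent connection differs from that of $A$ by a canonical transformation. For $A$ the following hold.
\begin{itemize}
\item[(i)] All descendant correlators, and hence $\Ih$, are determined by the primary non-equivariant correlators and the descendant correlators of the exceptional spaces.
\item[(ii)] If $\omega$ vanishes on $\pi_2(V)$, in particular if $V$ is a contact manifold, they are determined by the primary non-equivariant correlators alone. Explicitly, let $\Theta$ be a product of insertions $\theta_\mu$ and $\gamma^\pm$, and let $i_1,\dots,i_k\in S$, with repetitions allowed. Then
\begin{equation}\label{formula}
\int_{\CM_S^+}\psi_{i_1}\cdots\psi_{i_k}\,\Theta
=\frac1{k!}\sum_{\sigma\in\mathfrak S_k}\ \int_{\del^k\CM_S}\nu^k_{i_{\sigma(k)}}\cdots\nu^1_{i_{\sigma(1)}}\,\Theta .
\end{equation}
\end{itemize}
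\end{theorem}

By Lemma~\ref{angle}, each $\nu_i^j$ in \eqref{formula} is an explicit rational combination of angle forms and forms $\ev^*\phi$ on the vertices of the tree. The right hand side is thus a finite sum, over trees with exactly $k$ edges, of primary correlators contracted along the diagonal of $\CC$.

\begin{proof}
The first statement is Lemma~\ref{gauge}.

(i) Consider a descendant correlator of a space which is not exceptional. On the inner cell $\CM_S$ we have $A_i=A_i^\flat$ and $\psi_i=0$. This cell therefore contributes a combination of primary correlators.

The rest of $\CM_S^+$ is parametrized, up to a null set, by $[0,1]\times\del\CM_S^+$, where $r\in[0,1]$ multiplies all lengths. Write $A_i^\del$ for the restriction of $A_i$ to $\del\CM_S^+$. In this parametrization \eqref{collar} becomes
\[
A_i=(1-r)A_i^\flat+rA_i^\del,\qquad
\psi_i=dr\wedge(A_i^\del-A_i^\flat)+r\,dA_i^\del .
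\]
After integrating over $r$ we are left with integrals over faces. On a face, $A_i^\del$ is the coherent connection of one factor. By Lemma~\ref{angle}, the forms $A_i^\flat$ and $\beta_{ij}$ are sums of angle forms and forms $\ev^*\phi$ of the two factors.

Multiply the integrand by the connection $A_e$ and lift the integral to the circle bundle $P_{I\sqcup e}\times_\CC P_{J\sqcup e'}$. It becomes a sum of integrals of products, and each of these is the Poincar\'e pairing on $\CC$ of two fibre integrals lying in $B_0$. This pairing is nondegenerate on $B_0$, so each fibre integral is determined by its pairings with $B_0$. Those pairings are descendant correlators of the corresponding factor.

We repeat the argument for every factor which is not exceptional. Each step adds an edge to the tree, so by (R1) the process stops.

(ii) The first claim follows from (i). On the cell $\Delta_n\times\del^n\CM_S$, formula \eqref{collar} reads $A_i=A_i^{(0)}+\sum_{j=1}^n\ell_j\nu_i^j$. All $A_i^{(j)}$ are flat, so
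\[
\psi_i=\sum_{j=1}^nd\ell_j\wedge\nu_i^j .
\]
A product of $k$ such forms vanishes if $n<k$. If $n>k$, each of its terms lacks some $d\ell_j$ and integrates to zero. For $n=k$ the product equals
\[
\sum_\sigma\prod_{j=1}^k\bigl(d\ell_j\wedge\nu^j_{i_{\sigma(j)}}\bigr)
=d\ell_1\cdots d\ell_k\sum_\sigma\nu^k_{i_{\sigma(k)}}\cdots\nu^1_{i_{\sigma(1)}} .
\]
Since $\Delta_k$ has volume $1/k!$, this proves \eqref{formula}.
\end{proof}

\begin{remark}
In Gromov--Witten theory the exceptional correlators are computed with the divisor equation. This requires compatibility with forgetful maps, which is not part of (R).

We make no claim in positive genus. For $g\ge2$ the classes $\psi_1,\dots,\psi_n$ are linearly independent in $H^2(\mathcal M_{g,n};\mathbb Q)$ \cite{AC}. So in these genera no flat connection at a marked point can be built from the domain and the asymptotic markers alone.
\end{remark}

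\subsection{Topological recursion in cylindrical homology}
For the comparison with \cite{FR1} we need an associativity relation, which holds for any $V$. Define
\[
a*b=-\sI\bigl(\alpha_{0;12}\,a_1^{\alpha_{1;20}}\,b_2^{\alpha_{2;10}}\exp\Ix\bigr)\in B .
\]
By Fubini's theorem, $Y(a,b,c)$ is, for $c\in B$ and up to sign, the Poincar\'e pairing of $a*b$ with $c$. With $\chi=\frac12(\beta_{14}+\beta_{23}-\beta_{12}-\beta_{34})$ put
\[
U(a,b,c,c')=\int\chi\;a_1^{\alpha_{1;24}}\,b_2^{\alpha_{2;13}}\,c_3^{\alpha_{3;24}}\,(c')_4^{\alpha_{4;13}}\exp\Ix .
\]

\begin{proposition}\label{assoc}
$(\delta U)(a,b,c,c')=Y(a*c',b,c)-Y(a*b,c,c')$.
\end{proposition}

\begin{proof}
The form $\chi$ has weight zero everywhere. By Lemma~\ref{slots}, $\delta U$ is the integral over the faces that split the slots into two pairs. By Lemma~\ref{angle}, on the faces of type $12|34$, $14|23$ and $13|24$ the form $\chi$ restricts to
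\[
\alpha_{e;12}+\alpha_{e';34},\qquad-(\alpha_{e;14}+\alpha_{e';23}),\qquad0,
\]
respectively. On the first two types, the four reference connections restrict to those used in the definitions of $*$ and $Y$. Moreover $\alpha_{e;12}+\alpha_{e';34}=\hor_{\alpha_{e';34}}(\alpha_{e;12})$, and likewise for $14|23$. Now apply \eqref{product}.
\end{proof}

Suppose now, as in \cite{FR1}, that there are no holomorphic planes, so that the moduli spaces with exactly one puncture are empty. Then $X$ vanishes at $p=q=0$. There $B$ splits into $\Omega^*(V)$ and an orbit part $B^{\mathrm{orb}}$.

On $B^{\mathrm{orb}}$ the differential counts parametrized cylinders. If no cylinder has two ends of the same sign, the span of the $\gamma^+$ and $\phi\gamma^+$ is the de Rham model of the non-equivariant complex of \cite{BO}.

Let $a=\psi^k\theta_\mu$. On $B^{\mathrm{orb}}$ the form $Y(a,\cdot,\cdot)$ counts cylinders whose two asymptotic markers lie on the line through the marked point. So it is the matrix of the operator $a*\cdot$, which is called $\del_{(\check\mu,k)}$ in \cite{FR1}. Also, $\sG a$ is now the two-point function of closed spheres.

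\begin{corollary}\label{cyl}
Assume \textup{(R)} and that there are no holomorphic planes. Let $a,b,c$ be insertions of the form $\psi^k\theta_\mu$, let $\del_b$ be the derivative with $\del_b\Ix=b$, and let $y,y'\in B^{\mathrm{orb}}$. For every coherent connection we have, at $p=q=0$,
\begin{align}
Y(\psi a,y,y')&=Y(\sG a,y,y')-(\delta W_a)(y,y'),\tag{2,0}\\
(\del_bY)(\psi a,y,y')&=(\del_bY)(\sG a,y,y')+Y(a,b*y,y')\tag{1,1}\\
&\quad-\del_b(\delta W_a)(y,y')-(\delta U)(b,a,y',y).\notag
\end{align}
If a superscript denotes the degree in $p,q$, we also have
\begin{align}
Y^{(2)}(\psi a,b,c)&=Y^{(2)}(\sT^{(0)}a,b,c)+Y^{(1)}(\sT^{(1)}a,b,c)\tag{0,2}\\
&\quad+Y^{(0)}(\sT^{(2)}a,b,c)-(\delta W_a)^{(2)}(b,c).\notag
\end{align}
\end{corollary}

\begin{proof}
At $p=q=0$ the vectors $\sL a$ and $\sS a$ count planes and therefore vanish. So $\sT a=\sG a$, and (2,0) is \eqref{TRR}.

Next, $\del_b\sG a=b*a$. The components on $V$ agree because $A_0-\alpha_{0;12}$ is basic, and the orbit component of $b*a$ counts planes. Differentiate (2,0), and rewrite the term $Y(b*a,y,y')$ by Proposition~\ref{assoc} applied to $(b,a,y',y)$. This gives (1,1).

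Finally, (0,2) is the part of degree two of \eqref{TRR}.
\end{proof}

The term $Y(a,b*y,y')$ is the matrix of the composition of $a*\cdot$ with $b*\cdot$. Symmetrizing (1,1) in $y,y'$ and summing over $b$ with the weights $t^{\mu,k}$ gives the averaged relation (1,1) of \cite{FR1}, with homotopy terms. In our relation (0,2) the two ends of the cylinder are equivariant, as in \cite[Corollary 5.1]{FR1}.

\begin{remark}
In the term $Y^{(0)}(\sT^{(2)}a,b,c)$ both reference points lie on a sphere. Such a term appears in \cite{FR2}, but not in relation (0,2) of \cite[Theorem 4.1]{FR1}, and it cannot be omitted.

To see this, let $V$ be a contact manifold and keep only the variable $t$ of the unit $1\in H^0(V)$. In the notation of \cite{FR1}, the differential $\del$ does not depend on $t$, and $\del_{\check0}=\mathrm{id}$. Relation (2,0) then gives $\del_{(\check0,2)}=\frac12t^2\,\mathrm{id}$ on homology. For this insertion the relation (0,2) printed there would read $t^2\,\mathrm{id}=0$.
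\end{remark}

\subsection{Example: the circle}
For $V=S^1$, Assumption (R) holds without any perturbation. A curve is a meromorphic function up to a positive factor, so it is determined by its divisor and a phase. Each component of $\CM_S$ is therefore a circle bundle over the real blow-up of the Deligne--Mumford space. An edge is a Reeb orbit exactly when the orders on one side of it do not add up to zero. Rotating the target shows that the evaluation maps are submersions.

Take a marked point $1$ carrying $\psi\,dt$, where $dt$ is the volume form of $S^1$, and three punctures $2,3,4$. The boundary of the moduli space consists of three tori, all of which come from breaking along an orbit. On the face $12|34$,
\[
\nu_1^1=\alpha_{1;2e}-\tfrac13(\alpha_{1;23}+\alpha_{1;24}+\alpha_{1;34})=-\tfrac13(\alpha_{e;12}+\alpha_{e';34}).
\]
The form in the last bracket has integral $-1$ over the boundary circle of the blown-up Deligne--Mumford space. With the standard orientation, each face thus contributes $\frac13$ to \eqref{formula}, and the total is $1$. This is the coefficient of the cubic Hamiltonian $\int u^3/6$ of the dispersionless KdV hierarchy, as computed in \cite{E}.

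For dimension reasons, the equivariant primary Hamiltonian of the circle has no cubic term in $p,q$. The cubic term of the descendant Hamiltonian comes entirely from the non-equivariant count of pairs of pants.

\end{document}
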